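\documentclass[10pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\db}{\bar\partial}
\newcommand{\GL}{\mathrm{GL}_2^+(\R)}
\newcommand{\SL}{\mathrm{SL}_2(\R)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Generic translation surfaces]{The eigenvalues of the Laplacian
on generic translation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that almost every surface in each stratum of abelian
differentials of genus $g\geq 2$, and in each stratum of quadratic
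differentials, has simple Laplace spectrum. The proof rests on the
convergence of real-analytic eigenvalue branches as saddle connections
collapse. By a second method, we show that on the Teichm\"uller disc of
every translation surface of genus $g\geq2$ the generic multiplicities
are at most $2g-2$. We also determine exactly which Teichm\"uller discs
in genus two, and which isoperiodic leaves of the principal stratum,
have generically simple spectrum.
\end{abstract}

\maketitle


\section{Introduction}

This paper concerns multiplicities in the spectrum of a flat surface.
A {\em translation surface} is a compact Riemann surface $X$ with a
nonzero holomorphic 1-form $\omega$. A {\em half-translation surface}
carries instead a meromorphic quadratic differential that has at most
simple poles and is not the square of a 1-form. Either differential
defines a Euclidean metric with finitely many cone points, and the
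Friedrichs Laplacian of this metric has discrete spectrum. The surfaces
with zeros and poles of prescribed orders form a {\em stratum}. This is
a finite dimensional orbifold, and Lebesgue measure in period
coordinates defines the Masur-Veech measure on it. We prove the
following.

\begin{thm} \label{Main}
Let $\Ccal$ be a connected component of a stratum of translation
surfaces of genus at least two, or of a stratum of half-translation
surfaces of any genus. Then the surfaces in $\Ccal$ that have simple
spectrum form a dense $G_\delta$ set of full measure.
\end{thm}

Flat tori must be excluded, since all of their positive eigenvalues are
multiple.

For arbitrary Riemannian metrics, generic simplicity is classical
\cite{Uhl}, but the proof needs an infinite dimensional supply of
perturbations. In a finite dimensional family, analyticity reduces the
problem to finding one member with simple spectrum. Hillairet and Judge
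did this for polygons \cite{HJ09}, for multiply connected polygons
\cite{HJ10}, and for triangles \cite{HJ11}. The paper \cite{HJ10} grew
out of the problem of degenerating translation surfaces, and it treats
the model case of a shrinking Dirichlet or Neumann slit in a plane
domain. We know of no earlier proof of Theorem \ref{Main} for any
stratum in genus two or more.

We look for a surface with simple spectrum near the boundary of the
stratum. It is not enough to know that the ordered eigenvalues converge
there, because a multiple eigenvalue could escape to infinity by
crossing its neighbors. The next theorem rules this out. The
degenerations in question are described in Definition \ref{SlitFamily}.

\begin{thm} \label{Collapse}
Let $X_t$ be obtained from a translation or half-translation surface
$X_0$ by cutting finitely many horizontal slits of lengths proportional
to $t$ and regluing their sides in a fixed pattern. Then each
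real-analytic eigenvalue branch of $X_t$ converges to an eigenvalue of
$X_0$ as $t$ tends to $0$.
\end{thm}

We take from \cite{HJ10} the plan of bounding $\partial_t\log E_t$ from
below in stages, each stage using the growth bound on $E_t$ given by the
one before. The estimates there come from separation of variables in
elliptical coordinates, which is not available once the slits are
reglued. In its place we stretch thin vertical strips and estimate the
energy that these strips can hold. Gluing one slit to another creates
necks that carry flux, and we obtain only the bound
$\partial_t \log(1+E_t) \geq -C/(t\log^2 t)$. This is just integrable.
To deduce Theorem \ref{Main}, we show that every component of every
stratum degenerates in this way onto a torus or a pillowcase, and that
the slit splits the double eigenvalues of the torus.

One can ask the same question on much thinner subsets of a stratum. Here
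there is an obvious obstruction. We say that a translation surface has
{\em dense periods} if the integrals of $\omega$ over closed curves are
dense in $\C=\R^2$. If they are not, then some $\xi\in\R^2\setminus\{0\}$
has inner product in $2\pi\Z$ with each period. The {\em plane waves}
$e^{\pm i\xi\cdot z}$, where $z=\int\omega$, are then well defined, and
$|\xi|^2$ is a multiple eigenvalue. The obstruction persists under the
action of $\GL$ and along {\em isoperiodic leaves}, that is, under
deformations that fix the periods of closed curves. In two cases we show
that it is the only one.

\begin{thm} \label{Discs}
Let $X$ be a translation surface of genus $g\geq 2$. For almost every
$A\in\GL$, each eigenvalue of $A\cdot X$ has multiplicity at most $2g-2$.
If $g=2$, then $A\cdot X$ has simple spectrum for almost every $A$ if and
only if $X$ has dense periods.
\end{thm}

\begin{thm} \label{Leaves}
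Let $\mathcal L$ be an isoperiodic leaf in the stratum of translation
surfaces of genus $g\geq 2$ with simple zeros. Then almost every surface
in $\mathcal L$ has simple spectrum if and only if the surfaces in
$\mathcal L$ have dense periods.
\end{thm}

Theorem \ref{Discs} makes no genericity assumption on $X$. It therefore
applies to every $\SL$-invariant probability measure, including those on
Teichm\"uller curves. For example, almost every affine image of the
regular octagon surface has simple spectrum. The bound $2g-2$ is attained
in genus two and in genus three. We do not determine which discs in genus
three or more have generically simple spectrum. There, covering maps
produce further multiplicities (compare \cite{H08}).

The proofs of Theorems \ref{Discs} and \ref{Leaves} use no degeneration.
A derivative of an eigenfunction solves the same equation, and it fails
to be an eigenfunction only through $2g-2$ Taylor coefficients at the
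cone points. We show that on each eigenspace at most half of these
coefficients are independent. As a by-product, every eigenvalue of every
genus two surface with dense periods has odd multiplicity. The idea of
letting translations act on solutions with branch points goes back to
Sato, Miwa, and Jimbo \cite{SMJ}, and \cite{H10} contains a related
comparison of self-adjoint extensions. The closed 1-form used in
\S \ref{SecDerivatives} appears in the variational formulae of Kokotov
and Korotkin \cite{KK}.

The paper is organized as follows. In \S \ref{SecProblem} we define the
slit families and treat eigenfunctions with bounded eigenvalues. In
\S \ref{SecVariation} we collect what we need from perturbation theory.
We prove Theorem \ref{Collapse} in \S \ref{SecLimits} and Theorem
\ref{Main} in \S \ref{SecStrata}. In \S \ref{SecDerivatives} we study
derivatives of eigenfunctions, and in \S \ref{SecDiscs} we prove Theorems
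\ref{Discs} and \ref{Leaves}.


\section{The eigenvalue problem on a surface with slits} \label{SecProblem}

\subsection{The eigenvalue problem}

By a {\em flat surface} we mean a connected translation or
half-translation surface. Away from the cone points it has coordinates
$z=x+iy$ that are defined up to $z\mapsto \pm z+c$. Let $H^1(X)$ be the
space of $u\in L^2(X)$ whose gradient, taken away from the cone points,
is square integrable. We set
\[  q(u)~=~\int_X|\nabla u|^2, \qquad N(u)~=~\int_X u^2, \]
and we use the same letters for the associated bilinear forms. Functions
are real valued until \S \ref{SecDerivatives}. An eigenfunction with
eigenvalue $E$ is a nonzero $u\in H^1(X)$ such that $q(u,v)=E\cdot N(u,v)$
for all $v\in H^1(X)$. It is {\em normalized} if $N(u)=1$.

Points have zero capacity, so smooth functions supported away from a
given finite set are dense in $H^1(X)$. Thus a nonzero $u\in H^1(X)$ is
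an eigenfunction as soon as $\Delta u=Eu$ off a finite set, where
$\Delta=-\partial_x^2-\partial_y^2$. For the same reason, $\partial_x$
and $\partial_y$ are skew-symmetric on $H^1(X)$ when $X$ is a translation
surface.

\subsection{Slit families}

Let $X_0$ be a flat surface, and let $p_1,\ldots,p_n$ be distinct points
that include all of its cone points. If $\theta_i$ is the total angle at
$p_i$, then $\theta_i/\pi$ horizontal rays issue from $p_i$. Assign a
number $\sigma\in[0,1]$ to each ray.

\begin{defn} \label{SlitFamily}
For small $t>0$, cut $X_0$ along the initial segment of length $\sigma t$
of each ray. Divide the sides of the cuts into finitely many intervals,
and glue these in pairs by isometries so as to obtain a closed oriented
flat surface $X_t$. If the subdivision and the gluing are independent of
$t$ once lengths are divided by $t$, then we call $X_t$ a {\em slit
family} with limit $X_0$.
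\end{defn}

Intervals that belong to different points $p_i$ may be glued to each
other. After rescaling, we may assume that the discs of radius $4$ about
the $p_i$ are disjoint discs in flat cones. Let $r$ denote the distance
in $X_0$ to $\{p_1,\ldots,p_n\}$. We also regard $r$ as a function on the
complement of the slits in $X_t$.

The horizontal rays divide each disc into half-discs. In each half-disc
we use coordinates with $y>0$, so that the slits occupy an interval
$-\sigma_-t\leq x\leq\sigma_+t$ of the diameter. The open half-discs are
not affected by the cutting. Applying the Sobolev inequality to them and
to the region $r>1$, we find that
\begin{equation} \label{Sobolev}
  \|u\|_{L^4(X_t)}~\leq~C\,\|u\|_{H^1(X_t)}.
\end{equation}
Here and below, $C$ denotes a constant that does not depend on $t$ or $u$.
We fix a smooth function $\chi:[0,\infty)\to[0,1]$ that equals $1$ on
$[0,1]$ and vanishes on $[2,\infty)$.

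\subsection{Eigenfunctions with bounded eigenvalues}

The following is the analogue of the compactness theorem in \S 3 of
\cite{HJ10}.

\begin{prop} \label{Compactness}
Let $t_k\to0$. Suppose that each $X_{t_k}$ has $m$ orthonormal
eigenfunctions, and that their eigenvalues all tend to $E$. Then $E$ is
an eigenvalue of $X_0$ of multiplicity at least $m$.
\end{prop}

\begin{proof}
The eigenfunctions are bounded in $H^1$. After passing to a subsequence,
they converge weakly in $H^1$ and strongly in $L^2$ on each region
$r>s>0$. By (\ref{Sobolev}) and H\"older's inequality, the integral of
their squares over $r\leq s$ is at most $Cs$. Hence the limits are
orthonormal. They belong to $H^1(X_0)$ and satisfy $\Delta u=Eu$ away
from the $p_i$, so they are eigenfunctions.
\end{proof}


\section{Analyticity and variational formulae} \label{SecVariation}

We call a family of flat surfaces {\em analytic} if, locally in the
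parameter, its members can be identified with a fixed surface by
bi-Lipschitz maps so that the metric is a real-analytic function of the
parameter with values in $L^\infty$. Then $q$ and $N$ become analytic
families of forms on a fixed space $H^1$, and the ordered eigenvalues
$\lambda_k$ are continuous. The family $A\mapsto A\cdot X$ is analytic.
So is a small period chart of a stratum: triangulate by saddle
connections and use maps that are affine on each triangle.

A dot will denote the derivative along a path of parameters. We use the
following standard result. See Chapter VII of \cite{Kato}, and \S 4 of
\cite{HJ10} for the case in which $N$ varies.

\begin{prop} \label{Branches}
For an analytic family parametrized by an interval, there are
real-analytic functions $t\mapsto E_j(t)$, the {\em eigenvalue branches},
that list the eigenvalues with multiplicity for each $t$. At a given $t$,
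the derivatives of the branches that pass through $E$ are the
eigenvalues, with respect to $N$, of the restriction of $\dot q-E\dot N$
to the eigenspace of $E$.
\end{prop}

The branches do not depend on the local identifications, and so we may
choose these as we please. Write $\partial=\frac12(\partial_x-i\partial_y)$
and $\db=\frac12(\partial_x+i\partial_y)$. Suppose that the coordinate $z$
is replaced by $z+tW$, where $W$ has bounded first derivatives. To first
order, the area form is multiplied by $1+2t\Re\partial W$, and the
conformal structure changes by the Beltrami coefficient $t\,\db W$. Thus,
at $t=0$,
\begin{equation} \label{Variation}
  \dot q(u)-E\dot N(u)~=~
  -8\,\Re\int_X\Big(\db W\cdot(\partial u)^2
     +\frac E4\,\partial W\cdot u^2\Big).
\end{equation}

Part (a) of the next corollary is the principle used in \cite{HJ09}.

\begin{coro} \label{Generic}
{\rm (a)} If one surface in $\Ccal$ has simple spectrum, then the
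conclusion of Theorem \ref{Main} holds for $\Ccal$.

{\rm (b)} In an analytic family, almost every surface has the following
property. For each eigenvalue $E$ and each direction of deformation,
$\dot q-E\dot N$ is a multiple of $N$ on the eigenspace of $E$.
\end{coro}

\begin{proof}
Two branches either coincide or meet only at isolated points.

(a) The surfaces with simple spectrum form a $G_\delta$ set because the
$\lambda_k$ are continuous. Suppose that a small convex period chart
contains such a surface. On each line through it no two branches
coincide, and so all but countably many points of the line have simple
spectrum. By Fubini's theorem, almost every point of the chart has simple
spectrum. This passes to each overlapping chart, and $\Ccal$ is connected.

(b) Fix a coordinate direction $e$. Let $B_e$ be the set of parameters $s$
for which some $\lambda_{k+1}-\lambda_k$ vanishes at $s$ but not on a
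neighborhood of $s$ in the line $s+\R e$. This is a Borel set. It meets
each such line in a countable set, so it is null. If $s\notin B_e$, then
the branches through any one eigenvalue coincide along the line, and
Proposition \ref{Branches} gives the claim in the direction $e$. The form
$\dot q-E\dot N$ is linear in the direction.
\end{proof}


\section{Limits for analytic eigenbranches} \label{SecLimits}

In this section we prove Theorem \ref{Collapse}. We first bound the
derivative of a branch in terms of the energy in some thin strips. We
then show that $t^2E_t$ tends to zero, and finally that $E_t$ converges.

\subsection{Localization to strips}

Let $S_t$ be the union, over all of the half-discs, of the strips
\[  \{-\sigma_-t<x<\sigma_+t,\ r<2\}. \]
In each half-disc define the horizontal vector field
\[  W~=~\chi(r)\cdot\max\big(-\sigma_-,\ \min(x/t,\ \sigma_+)\big). \]
On the uncut part of a ray, $W$ points along the ray and has length
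$\chi(r)\sigma$ from either side. On the slits it is $t^{-1}$ times the
dilation field. Therefore, for $t'$ near $t$, the map $z\mapsto z+(t'-t)W$
is a bi-Lipschitz homeomorphism from $X_t$ onto $X_{t'}$. In particular,
a slit family is analytic for $t>0$.

Let $E=E_t$ be a branch. By Proposition \ref{Branches} and
(\ref{Variation}), for each $t$ there is a normalized eigenfunction $u$
such that
\[ \dot E~=~-\int_{X_t}\Big(W_x\,\big(u_x^2-u_y^2+Eu^2\big)
     +2\,W_y\,u_xu_y\Big). \]
We have $W_x=t^{-1}\chi(r)\mathbf 1_{S_t}+O(1)$ and $W_y=O(1)$. Since
$q(u)=E$, it follows that
\begin{equation} \label{Basic}
   t\,\dot E~\geq~-\int_{S_t}\big(u_x^2+Eu^2\big)~-~C\,t\,E.
\end{equation}

\subsection{Convergence relative to $t^2$}

\begin{prop} \label{Crude}
For each branch, $t^2E_t$ tends to zero as $t$ tends to zero.
\end{prop}

\begin{proof}
By (\ref{Basic}) we have $t\dot E\geq-(2+Ct)E$. Thus $t^2e^{Ct}E_t$ is
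nondecreasing, and $t^2E_t$ has a finite limit as $t\to0$. Suppose that
the limit is positive. Then, by the mean value theorem on intervals
$[t/2,t]$, there is a sequence $t\to0$ along which $t\dot E/E\to-2$.
Along this sequence, (\ref{Basic}) forces
\[  \frac1E\int_{S_t}u_x^2~\to~1, \qquad \int_{S_t}u^2~\to~1. \]
Divide all lengths by $t$ and normalize $u$ again. The eigenvalue
$\mu=t^2E$ is now bounded, $u_y\to0$ in $L^2$, and $u\to0$ in $H^1$ of the
complement of the strips.

In a given half-disc, the strip lies in the rectangle
$Q=[-1,2]\times[0,2/t]$, and it does not meet the region $x>1$. Choose
$\beta\in C_c^\infty(0,1)$ with integral $1$, and set
$v(x,y)=\int_0^1u(x,y+s)\,\beta(s)\,ds$. Since $u_y\to0$, both $v-u$ and
\[  v_{xx}+\mu v~=~\int_0^1u_y(x,y+s)\,\beta'(s)\,ds \]
tend to zero in $L^2(Q)$. Moreover, $v$ and $v_x$ tend to zero in $L^2$ of
the part of $Q$ where $x>1$. By solving this ordinary differential
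equation in $x$, we find that for each $y$
\[ \int_{-1}^2v^2\,dx~\leq~C\int_1^2(v^2+v_x^2)\,dx~+~
     C\int_{-1}^2(v_{xx}+\mu v)^2\,dx. \]
Hence $v$ and $u$ tend to zero in $L^2(Q)$. This contradicts the fact
that the integral of $u^2$ over the strips tends to $1$.
\end{proof}

\subsection{Convergence of $E_t$}

By Proposition \ref{Crude}, the slits become short compared with the
wavelength. In that regime we have the following estimate.

\begin{lem} \label{Strip}
There exist $C$ and $h_0>0$ such that if $u$ is a normalized
eigenfunction of $X_t$ with eigenvalue $E$, and $h=t\sqrt{1+E}\leq h_0$,
then
\[ \int_{S_t}\big(|\nabla u|^2+Eu^2\big)~\leq~C\cdot\frac{1+E}{\log^2h}. \]
\end{lem}

We postpone the proof and first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{Collapse}]
Let $F=1+E_t$. By Proposition \ref{Crude}, $h=t\sqrt F$ tends to zero.
By (\ref{Basic}) and Lemma \ref{Strip},
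\begin{equation} \label{LogDerivative}
  t\,\partial_t\log F~\geq~-C\,t~-~\frac{C}{\log^2h}.
\end{equation}
The right side exceeds $-1$ for small $t$. Thus $tF$ is nondecreasing
near $0$, and so $h\leq Ct^{1/2}$. Returning to (\ref{LogDerivative}), we
obtain $\partial_t\log F\geq-C/(t\log^2t)$. The function
$\log F+C/|\log t|$ is therefore nondecreasing and nonnegative, so it has
a finite limit as $t\to0$. Hence $E_t$ converges. By Proposition
\ref{Compactness}, the limit is an eigenvalue of $X_0$.
\end{proof}

\subsection{The strip estimate}

\begin{proof}[Proof of Lemma \ref{Strip}]
Multiply all lengths by $\sqrt{1+E}$ and normalize $u$ again. Now the
slits lie in $r\leq h$, we have $\Delta u=\mu u$ with $0\leq\mu\leq1$, and
$q(u)\leq1$. Let $S$ be the rescaled union of strips, and let
$e=|\nabla u|^2+u^2$. It suffices to show that $\int_Se\leq C/\log^2h$.
As in (\ref{Sobolev}), $u$ is bounded in $L^4$ of the region $r\leq1$.

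Let $K$ be the region $r\leq2h$, including the glued slits. It is a
dilate of a fixed compact surface with boundary, which may be
disconnected. Let $c$ be the function that equals the mean of $u$ on each
component of $K$. By H\"older's inequality,
\begin{equation} \label{CoreMass}
  \int_Kc^2+\int_K(u-c)^2~=~\int_Ku^2~\leq~Ch.
\end{equation}
Let $U_i$ be the annulus $2h<r<1$ about $p_i$, let $\Gamma_i$ be its inner
boundary, and let $c_i$ be the value of $c$ on $\Gamma_i$. On $U_i$ write
$u=m_i(r)+v$, where $m_i(r)$ is the mean of $u$ on the circle of radius
$r$. Both terms solve the same equation as $u$. Define the fluxes
$b_i=\int_{\Gamma_i}\partial_ru$, and let $|b|^2=\sum b_i^2$.

\smallskip
{\em Step 1: The radial part.} The integral of $|u|$ over the disc of
radius $r\leq1$ is $O(r^{3/2})$. Hence the divergence theorem gives
\begin{equation} \label{Radial}
  \theta_i\,r\,m_i'(r)~=~b_i+O(r^{3/2}).
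\end{equation}
The trace inequality gives $m_i(1)=O(1)$, and so
\begin{equation} \label{RadialIntegrated}
  b_i\log\frac1{2h}~=~-\theta_i\,m_i(2h)+O(1).
\end{equation}

\smallskip
{\em Step 2: The core and the nonradial part.} Let
$\eta=(2h/r)^\gamma\chi(2r)$, where $\gamma\in(0,1/4]$ is chosen below. By
H\"older's inequality,
\begin{equation} \label{WeightedMass}
  \int_{U_i}\eta^2v^2~\leq~\int_{U_i}\eta^2u^2~\leq~Ch^{2\gamma}.
\end{equation}
Apply Green's formula to $u$ and $u-c$ on $K$, and to $v$ and $\eta^2v$ on
each $U_i$. When we add the results, the integrals of $v\,\partial_rv$
over the $\Gamma_i$ cancel. Using (\ref{CoreMass}) and
(\ref{WeightedMass}), we obtain
\[ \int_K|\nabla u|^2+\sum_i\int_{U_i}\nabla v\cdot\nabla(\eta^2v)~=~
   \sum_ib_i\big(m_i(2h)-c_i\big)+O(h^{2\gamma}). \]
We have
$\nabla v\cdot\nabla(\eta^2v)\geq\frac34\eta^2|\nabla v|^2-4|\nabla\eta|^2v^2$
and $|\nabla\eta|^2\leq2\gamma^2\eta^2/r^2+Ch^{2\gamma}$. Since $v$ has
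mean zero on each circle, Wirtinger's inequality gives
\[ \int_{U_i}\frac{\eta^2v^2}{r^2}~\leq~
   \Big(\frac{\theta_i}{2\pi}\Big)^2\int_{U_i}\eta^2|\nabla v|^2. \]
Fix $\gamma$ so that $8\gamma^2(\theta_i/2\pi)^2\leq1/4$ for each $i$. Then
\begin{equation} \label{Energy}
  D~:=~\int_K|\nabla u|^2+\frac12\sum_i\int_{U_i}\eta^2|\nabla v|^2
  ~\leq~\sum_ib_i\big(m_i(2h)-c_i\big)+Ch^{2\gamma}.
\end{equation}
The Poincar\'e and trace inequalities on the components of $K$ give
$|m_i(2h)-c_i|\leq CD^{1/2}$. The constant is independent of $h$ because
both sides are invariant under dilation. Therefore
\begin{equation} \label{DBound}
  D~\leq~C\big(|b|^2+h^{2\gamma}\big).
\end{equation}

\smallskip
{\em Step 3: The fluxes.} The divergence theorem on the components of $K$
gives $\sum b_ic_i=-\mu\int_Kc^2$, which is $O(h)$ by (\ref{CoreMass}).
Since $D\geq0$, it follows from (\ref{Energy}) that
$\sum b_im_i(2h)\geq-Ch^{2\gamma}$. Multiply (\ref{RadialIntegrated}) by
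$b_i/\theta_i$ and sum over $i$. We find that
$|b|^2\,|\log h|\leq C(|b|+h^{2\gamma})$. Together with (\ref{DBound}),
this gives
\begin{equation} \label{FluxBound}
  |b|^2+D~\leq~\frac{C}{\log^2h}.
\end{equation}

\smallskip
{\em Step 4: The strips.} By (\ref{CoreMass}) and (\ref{FluxBound}), the
integral of $e$ over $K$ satisfies the desired bound. Let $z\in S$ with
$r(z)\geq4h$, and let $\rho=\min(r(z),1)/4$. The disc of radius $\rho$
about $z$ is Euclidean and misses $K$. On this disc $u$, $u_x$, and $u_y$
solve $\Delta f=\mu f$, so $e(z)$ is at most a constant times the mean of
$e$ over the disc. A disc of radius comparable to $\rho$ meets $S$ in a
set of area $O(h\rho)$. By integrating in $z$, we obtain
\[  \int_{S\setminus K}e~\leq~C\int_{r>2h}\frac{h}{\min(r,1)}\cdot e. \]
(For the part of $S$ where $2h<r<4h$, this bound is trivial.)

The region $r\geq1/2$ contributes $O(h)$ to the right side. Where
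$2h<r<1/2$ we have $h/r\leq\eta^2$, so the terms $|\nabla v|^2$ and $u^2$
contribute $O(D+h^{2\gamma})$. By (\ref{Radial}), the term $(m_i')^2$
contributes at most
\[  C\int_{2h}^1\frac hr\cdot\frac{b_i^2+r^3}{r^2}\,r\,dr
    ~\leq~C\big(b_i^2+h\big). \]
The lemma now follows from (\ref{FluxBound}).
\end{proof}


\section{Generic simplicity for strata} \label{SecStrata}

\subsection{Degenerating a single cylinder}

For a lattice $\Lambda\subset\R^2$, let $\Lambda^*$ be the set of
$\xi=(\xi_1,\xi_2)$ such that $\xi\cdot\Lambda\subset2\pi\Z$. Almost every
lattice has the following properties.
\begin{enumerate}
\item[(L1)] If $\xi,\xi'\in\Lambda^*$ and $|\xi|=|\xi'|$, then
$\xi'=\pm\xi$.
\item[(L2)] If $\xi\in\Lambda^*$ is nonzero, then $\xi_1\neq0$.
\end{enumerate}
Under (L1), each positive eigenvalue $|\xi|^2$ of the torus $\R^2/\Lambda$
has multiplicity two, with eigenfunctions $\cos(\xi\cdot z)$ and
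$\sin(\xi\cdot z)$. The {\em pillowcase} $(\R^2/\Lambda)/\pm1$ retains
only the cosines, and so its spectrum is simple.

\begin{prop} \label{Model}
Let $\Ccal$ be as in Theorem \ref{Main}. Then $\Ccal$ contains a slit
family $X_t$, $0<t\leq t_0$, of the following form.

{\rm (a)} In the half-translation case, the limit $X_0$ is a pillowcase
whose lattice satisfies {\rm (L1)}.

{\rm (b)} In the translation case, $X_0$ is a torus whose lattice
satisfies {\rm (L1)} and {\rm (L2)}. There is a single slit
$[-t,t]\times\{0\}$, and its upper side is glued to its lower side by an
interval exchange that is not the identity.
\end{prop}

\begin{proof}
Every component of every stratum contains a surface that consists of a
single horizontal cylinder together with the horizontal saddle connections
that bound it. This is proved in \cite{KZ} for translation surfaces and in
\cite{Lan} for half-translation surfaces. (See also \cite{Zor}.) Each of
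these saddle connections appears twice on the boundary of the cylinder.
We remain in $\Ccal$ if we change the height and the twist of the
cylinder, or give the saddle connections any positive lengths for which
the two boundary circles have equal length.

(a) Since the differential is not a square, some saddle connection $e$
appears twice on one circle, say the top. The circles have equal length,
so some $e'$ appears twice on the bottom. Multiply the lengths of all of
the other saddle connections by a small multiple of $t$, and adjust the
lengths of $e$ and $e'$ so that the circumference stays fixed.

The two copies of $e$ are separated by two intervals, possibly reduced to
points, whose lengths are proportional to $t$. The midpoints of these
intervals are antipodal, and the copies of $e$ are identified by the
reflection of the circle that fixes the midpoints. The same holds on the
bottom. Keep the height and the four midpoints fixed as $t$ varies. If we
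identify each whole circle by its reflection, then we obtain a pillowcase
$X_0$ whose cone points are the four midpoints. The four intervals are the
sides of horizontal slits issuing from these points, and so $X_t$ is a
slit family with limit $X_0$. For almost every height and twist, (L1)
holds.

(b) Each saddle connection appears once on each circle. Choose one, $e$.
The translation that identifies its two copies extends to an
identification of the two circles, which yields a torus. The other saddle
connections fill the two sides of a horizontal slit in this torus, and
they are glued by an interval exchange. It is not the identity, because
the genus is at least two. We remain in $\Ccal$ when we shrink the slit.
Once the slit is short enough, we may move the lattice along any given
compact path while keeping the slit horizontal and its gluing unchanged.
Thus we can arrange (L1) and (L2).
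\end{proof}

\subsection{Splitting the eigenvalues of the torus}

\begin{prop} \label{Splitting}
Let $X_t$ be as in part {\rm (b)} of Proposition \ref{Model}. Let $E_t$ be
an eigenvalue of $X_t$ that converges as $t$ tends to $0$. Then $E_t$ is
simple for small $t$.
\end{prop}

\begin{proof}
Suppose that $E_t$ is multiple along a sequence $t\to0$. By Proposition
\ref{Compactness}, its limit is $\lambda=|\xi|^2$ for some nonzero
$\xi\in\Lambda^*$. Since $\lambda$ has multiplicity two, the same
proposition shows that the other eigenvalues of $X_t$ stay a definite
distance from $\lambda$. We will compute $E_t-\lambda$ in two ways, using
a corrector of the kind that is standard for small inclusions.

Let $Y$ be the plane cut along $[-1,1]\times\{0\}$ and reglued by the
interval exchange. The function $y$ belongs to $H^1_{\rm loc}(Y)$, but $x$
does not, because its traces on the two sides do not match. Among
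functions $w$ on the cut plane such that $x+w\in H^1_{\rm loc}(Y)$, choose
one that minimizes
\[  P~=~\int|\nabla w|^2. \]
The minimum exists by orthogonal projection. It is positive because $w$
cannot be constant.

If $\varphi\in H^1(Y)$ has compact support, then
$\int\nabla w\cdot\nabla\varphi=0$ and $\int\varphi_x=\int\varphi_y=0$.
Thus $x+w$ and $y$ are harmonic on $Y$. Near infinity $w$ is harmonic and
has finite energy. After subtracting a constant, $w$ is therefore bounded,
with $w=O(r^{-1})$ and $\nabla w=O(r^{-2})$ at infinity. Since the gluing
preserves length, the traces $w^\pm$ on the two sides of the cut satisfy
\begin{equation} \label{MeanZero}
  \int_{-1}^1(w^+-w^-)\,dx~=~0.
\end{equation}

Let $\phi$ be either $\cos(\xi\cdot z)$ or $\sin(\xi\cdot z)$, and let
$\ell$ be its Taylor polynomial of degree one at $0$. Define
$f=\phi+\psi$, where
\[ \psi~=~-\chi(r/2t)\cdot(\phi-\ell)~+~
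    t\,\phi_x(0)\cdot\chi(r)\cdot w(z/t). \]
For $r<2t$ we have $f=\ell+t\,\phi_x(0)\,w(z/t)$, which is harmonic on
$X_t$. Thus $f$ is in the domain of the Laplacian of $X_t$. The function
$\Delta f-\lambda f$ is $O(1)$ for $r\leq4t$ and $O(t^2/r)$ elsewhere, so
its $L^{4/3}$ norm is $O(t^{3/2})$. Write $q_\lambda=q-\lambda N$. By
(\ref{Sobolev}),
\[  |q_\lambda(f,v)|~\leq~Ct^{3/2}\,\|v\|_{H^1}
    \qquad\mbox{for all } v\in H^1(X_t). \]
Write $f=f'+f''$, where $f'$ is the orthogonal projection of $f$ onto the
eigenspace of $E_t$. The other eigenvalues satisfy
$|\lambda_k-\lambda|\geq(1+\lambda_k)/C$, and so
$\|f''\|_{H^1}\leq Ct^{3/2}$. Therefore
\begin{equation} \label{Rayleigh}
  q_\lambda(f)~=~(E_t-\lambda)\cdot N(f')+O(t^3),
  \qquad N(f')\to N(\phi).
\end{equation}

On the other hand, we can expand $q_\lambda(\phi+\psi)$ on the cut torus.
We have $q_\lambda(\phi)=0$. By Green's formula and (\ref{MeanZero}),
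\[ q_\lambda(\phi,\psi)~=~-t\,\phi_x(0)\int_{-t}^t\phi_y(x,0)\cdot
    (w^+-w^-)(x/t)\,dx~=~O(t^3). \]
The first term of $\psi$ has $H^1$ norm $O(t^2)$, and the second has $L^2$
norm $o(t)$. Hence $q_\lambda(\psi)=t^2\phi_x(0)^2P+o(t^2)$. Comparing with
(\ref{Rayleigh}), we obtain
\[  \frac{E_t-\lambda}{t^2}~\to~\frac{\phi_x(0)^2\,P}{N(\phi)}. \]
For the cosine this limit is $0$. For the sine it is $\xi_1^2P/N(\phi)$,
which is positive by (L2). This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $X_t$ be the family given by Proposition \ref{Model}. Suppose that two
of its eigenvalue branches coincide. By Theorem \ref{Collapse}, this
multiple eigenvalue converges as $t\to0$. In case (a), Proposition
\ref{Compactness} then gives a multiple eigenvalue of the pillowcase,
which is impossible. In case (b), we contradict Proposition
\ref{Splitting}.

Thus no two branches coincide, and $X_t$ has simple spectrum for all but
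countably many $t$. The theorem follows from part (a) of Corollary
\ref{Generic}.
\end{proof}


\section{Derivatives of eigenfunctions} \label{SecDerivatives}

From now on $X$ is a translation surface of genus $g\geq2$, and $V$ is the
complex eigenspace of an eigenvalue $E>0$. Away from the cone points, each
$u\in V$ satisfies $4\,\db\partial u=-Eu$, and so does $\partial u$. Define
\[  V_1~=~\{u\in V~|~\partial u\in V\}. \]

\subsection{The residue form}

Near a zero $p$ of order $k$, choose a holomorphic coordinate $\zeta$ such
that $\omega=\zeta^kd\zeta$. The Dirichlet integral is conformally
invariant, and so each $u\in V$ is an $H^1$ solution of
\[  4\,u_{\zeta\bar\zeta}~=~-E\,|\zeta|^{2k}\,u \]
on a full neighborhood of $\zeta=0$. Hence $u$ is real-analytic there, and
each mixed monomial in its Taylor series is divisible by $|\zeta|^{2k+2}$.
Since $\partial u=u_\zeta/\zeta^k$, it follows that
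\begin{equation} \label{Expansion}
  \partial u~=~\frac{\alpha(\zeta)}{\zeta^k}+\bar\zeta^{\,k+1}\cdot G,
\end{equation}
where $\alpha$ is holomorphic and $G$ is real-analytic. Let $a_p(u)$ be
the class of $\alpha$ in $\Jcal_p=\C[\zeta]/(\zeta^k)$. These classes
define a linear map
\[  a:V\to\Jcal=\bigoplus_p\Jcal_p,\qquad\dim\Jcal=2g-2. \]
By (\ref{Expansion}), $\partial u$ belongs to $H^1(X)$ if and only if
$a(u)=0$. Thus $V_1=\ker a$.

For $\alpha,\beta\in\Jcal_p$, let $R_p(\alpha,\beta)$ be the coefficient
of $\zeta^{k-1}$ in $\alpha\beta$. This is a nondegenerate symmetric
bilinear form on $\Jcal_p$. For $u,v\in V$, define
\[  \tau(u,v)~=~\partial u\,\partial v\,dz~-~\frac E4\,uv\,d\bar z. \]
This 1-form is closed away from the cone points, because
$\db(\partial u\,\partial v)=-\frac E4\partial(uv)$. By integrating over a
small circle about $p$ and using (\ref{Expansion}), we find that
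\begin{equation} \label{Residue}
  \oint_p\tau(u,v)~=~2\pi i\cdot R_p\big(a_p(u),a_p(v)\big).
\end{equation}

\subsection{The structure of an eigenspace}

\begin{prop} \label{Structure}
{\rm (a)} The map $a$ has rank at most $g-1$.

{\rm (b)} The dimension of $V_1$ is even.

{\rm (c)} If $V_1=V$, then $V$ is spanned by plane waves. In particular,
$X$ does not have dense periods.
\end{prop}

\begin{proof}
(a) By Stokes' theorem, the sum over $p$ of the integrals
(\ref{Residue}) is zero. Thus $a(V)$ is totally isotropic for the
nondegenerate form $\bigoplus R_p$ on $\Jcal$. Its dimension is therefore
at most half of $2g-2$.

(b) For $u\in V_1$, let $Ju=\overline{\partial u}\in V$. We have
$\partial(Ju)=-\frac E4\bar u\in V$. Hence $J$ is an antilinear map of
$V_1$ to itself, and $J^2=-E/4$. It makes $V_1$ into a vector space over
the quaternions.

(c) If $\partial$ preserves $V$, then by conjugation so does $\db$. Thus
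$\partial_x$ and $\partial_y$ are commuting skew-adjoint operators on $V$,
and $V$ has a basis of joint eigenvectors. A joint eigenvector $f$
satisfies $df=if\cdot(\xi_1dx+\xi_2dy)$ for some $\xi\in\R^2$ with
$|\xi|^2=E$. It is a multiple of $e^{i\xi\cdot z}$, which must then be
single valued.
\end{proof}

\begin{coro} \label{Odd}
If $X$ has genus two and dense periods, then each eigenvalue of $X$ has
odd multiplicity.
\end{coro}

\begin{proof}
The eigenvalue $0$ is simple. For $E>0$, parts (a) and (c) show that $V_1$
has codimension exactly one in $V$. Now apply part (b).
\end{proof}


\section{Generic multiplicities on discs and leaves} \label{SecDiscs}

In Theorems \ref{Discs} and \ref{Leaves}, the necessity of dense periods
was explained in the introduction. We prove the remaining assertions by
combining Proposition \ref{Structure} with part (b) of Corollary
\ref{Generic}.

\subsection{Teichm\"uller discs}

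\begin{proof}[Proof of Theorem \ref{Discs}]
We may replace $X$ by a surface $A\cdot X$ that has the property in part
(b) of Corollary \ref{Generic}, since almost every $A$ gives such a
surface. Let $V$ be the eigenspace of $E>0$. Take $W=\bar z$ and
$W=i\bar z$ in (\ref{Variation}). We find that there exists $c\in\C$ such
that
\begin{equation} \label{Scalar}
  \int_X\partial u\,\partial v~=~c\int_Xuv
\end{equation}
for all real $u,v\in V$. By bilinearity, this holds for all $u,v\in V$.

Suppose that $\dim V>2g-2$. By part (a) of Proposition \ref{Structure}, we
have $\dim V_1>g-1$, and so the map $a\circ\partial:V_1\to a(V)$ has a
nonzero kernel. Thus there is a nonzero $u\in V$ such that $\partial u$
and $\partial^2u$ belong to $V$. By integrating by parts in
(\ref{Scalar}), we obtain $\int(\partial^2u+cu)\,v=0$ for all $v\in V$.
Therefore
\[  \partial^2u~=~-c\,u. \]
Integration by parts also gives $\|\partial f\|^2=\frac E4\|f\|^2$ in
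$L^2$ for each $f\in V_1$. Applying this to $u$ and to $\partial u$, we
find that $|c|=E/4$. After rotating the coordinate $z$, we may assume that
$c=E/4$.

Now let $v\in V$ be real. The real part of (\ref{Scalar}) gives
\[  \int_X\big(v_x^2-v_y^2\big)~=~E\int_Xv^2~=~
    \int_X\big(v_x^2+v_y^2\big), \]
and so $v_y=0$. It follows that $v_{xy}=0$ and $v_{xx}=-Ev$, so that
$\partial v\in H^1(X)$. Hence $V_1=V$. By part (c) of Proposition
\ref{Structure}, $V$ is spanned by plane waves. These do not depend on
$y$, and there are only two such waves with eigenvalue $E$. Thus
$\dim V\leq2\leq2g-2$, a contradiction.

Finally, suppose that $g=2$ and that the periods are dense. Then each
multiplicity is at most $2$, and it is odd by Corollary \ref{Odd}. Hence
the spectrum is simple.
\end{proof}

\begin{remk}
In genus two, the bound $2g-2$ is attained by the plane waves on a
branched cover of a torus. In genus three, there is a square-tiled surface
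on which the quaternion group of order eight acts by translations
\cite{HS}. The group acts on each affine image of this surface, and its
faithful irreducible real representation has dimension four. Hence each
affine image has eigenvalues of multiplicity at least $4=2g-2$.
\end{remk}

\begin{coro}
Let $\nu$ be an ergodic $\SL$-invariant probability measure on a stratum
of unit area translation surfaces of genus $g\geq2$. Then on $\nu$-almost
every surface all multiplicities are at most $2g-2$. If $g=2$, then
$\nu$-almost every surface has simple spectrum, unless $\nu$ is carried by
branched covers of tori.
\end{coro}

\begin{proof}
By Theorem \ref{Discs} and Fubini's theorem, it only remains to check the
density of the periods in genus two. McMullen \cite{McM} proved that $\nu$
is either the Masur-Veech measure of a stratum or is carried by
eigenforms for real multiplication of some discriminant $D$. In the first
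case, almost every surface has dense periods. If $D$ is a square, then the
eigenforms are branched covers of tori. If $D$ is not a square, then the
periods span $\R^2$ and form a module over a real quadratic order. Such an
order is dense in $\R$, and so the periods are dense.
\end{proof}

\subsection{Isoperiodic leaves}

\begin{proof}[Proof of Theorem \ref{Leaves}]
Let $(X,\omega)\in\mathcal L$. For each zero $p$, choose a smooth function
$\chi_p$ that equals $1$ near $p$ and vanishes near the other zeros. For
small $\delta=(\delta_p)\in\C^{2g-2}$, the closed form
$\omega+\sum\delta_p\,d\chi_p$ defines a translation surface. This family
is analytic, and in period coordinates it maps linearly onto a
neighborhood of $X$ in $\mathcal L$. It thus suffices to consider a member
of the family that has the property in part (b) of Corollary
\ref{Generic}. Suppose that this surface has an eigenspace $V$ with
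$\dim V\geq2$.

The right side of (\ref{Variation}) equals
$-4\Im\int dW\wedge\tau(u,u)$. Take $W=\delta_p\chi_p$. By Stokes' theorem
and (\ref{Residue}), for real $u\in V$ we have
\[  \dot q(u)-E\dot N(u)~=~
    8\pi\,\Re\Big(\delta_p\cdot R_p\big(a_p(u),a_p(u)\big)\Big). \]
This is a multiple of $N$ for each $\delta_p$. Hence there exists
$c_p\in\C$ such that
\[  R_p\big(a_p(u),a_p(v)\big)~=~c_p\int_Xuv
    \qquad\mbox{for all } u,v\in V. \]
Since $p$ is a simple zero, $\Jcal_p=\C$, and the left side is the product
$a_p(u)\,a_p(v)$. This form has rank at most one, whereas $\int uv$ has
rank $\dim V\geq2$. Therefore $c_p=0$, and $a_p$ vanishes on $V$.

This holds at every zero, and so $V_1=V$. By part (c) of Proposition
\ref{Structure}, the periods are not dense.
\end{proof}


\end{document}
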